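\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\operatorname{gr}}

\title{An integral Riemann--Roch theorem for Frobenius quotients}
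\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupraz, Gross and Monin proved that the Chern character identifies the Frobenius quotients $K_f$ and $A_g$ over $\Q$ exactly when $f=\td\cdot g$ for a unit $\td$. We extend their theorem to every subring of $\Q$. There is one further condition at each prime $p<d=\deg g$ that is not inverted: the $p$-th power map of $A_g/pA_g$ must have a lift with differential $p$. It follows that inverting $(d-1)!$ always suffices, and that $(d-2)!$ suffices for unimodular pairs with $d\geq4$. Both bounds are optimal, the second already for toric varieties of Picard rank two.

We then prove a multiplicative version of the Hattori--Stong theorem. It shows that an integral Chern character for $K$-theory gives one for every formal group law. As an application, let $X$ be a smooth quasi-projective variety in characteristic zero with finitely generated Chow groups. Its algebraic cobordism ring is the tensor product of its Chow ring with the Lazard ring if and only if its $K$-ring and Chow ring are isomorphic.
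\end{abstract}

\maketitle

\section{Introduction}

The Chern character identifies the $K$-ring of a smooth variety with its Chow ring, at the price of denominators. Sometimes the two rings are isomorphic over $\Z$ by a different map. Berget, Eur, Spink and Tseng \cite{BEST} found such an exceptional isomorphism for the permutohedral variety, and Larson, Li, Payne and Proudfoot \cite{LLPP} found one for every loopless matroid. On the other hand, Speyer gave a smooth projective toric threefold for which the rings are not isomorphic, see \cite[Example 4.17]{GP}.

Dupraz, Gross and Monin \cite{DGM} placed the comparison of the two rings in a combinatorial framework. Let $\Lambda$ be a lattice. Let $\Sh(\Lambda)$ be the ring generated by the shifts $T^u$, and $\Diff(\Lambda)$ the ring generated by the directional derivatives $\partial_u$, for $u\in\Lambda$. To polynomials $f,g\colon\Lambda\to\Q$ they attach the \emph{Frobenius quotients}
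\[
K_f=\Sh(\Lambda)/\Ann(f),\qquad A_g=\Diff(\Lambda)/\Ann(g),
\]
with the functionals $\chi_f(\xi)=(\xi\cdot f)(0)$ and $\deg_g(\alpha)=(\alpha\cdot g)(0)$. Let $g\neq0$ be homogeneous of degree $d$. Their main theorem \cite[Theorem 1.1]{DGM} says that $T^u\mapsto\exp(\partial_u)$ defines an isomorphism $\ch\colon\Q K_f\to\Q A_g$ if and only if $f=\td\cdot g$ for a unit $\td\in\Q A_g$. In that case $\chi_f(\xi)=\deg_g(\td\cdot\ch(\xi))$, and $(K_f,A_g)$ is called a standard graded \emph{Riemann--Roch pair} of dimension $d$.

Over $\Z$, \cite[Theorem 1.4]{DGM} tests whether the truncated Chern character in a given basis is an isomorphism. This test does not decide whether the rings are isomorphic. We decide this for every coefficient ring $R\subseteq\Q$.

Call an automorphism of a graded ring \emph{unipotent} if it changes each homogeneous element only by terms of higher degree. An \emph{$R$-integral Chern character} is a ring isomorphism
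\[
\zeta\colon RK_f\to RA_g\qquad\text{with}\qquad \zeta(T^u)=\theta(\exp(\partial_u))\quad\text{for all }u\in\Lambda,
\]
where $\theta$ is a unipotent ring automorphism of $\Q A_g$. A \emph{Lubin--Tate endomorphism} of $A_g$ at a prime $p$ is a ring endomorphism $\varphi$ of $\Zp A_g$ such that
\[
\varphi(\alpha)\equiv\alpha^p \bmod p\quad\text{for all }\alpha,\qquad
\varphi(x)\equiv px \bmod \Zp A_g^{\geq2}\quad\text{for all }x\in A_g^1 .
\]

\begin{theorem}\label{thm:main}
Let $R\subseteq\Q$ be a subring, and let $f,g$ be polynomials on $\Lambda$ with $g\neq0$ homogeneous of degree $d$. An $R$-integral Chern character $RK_f\to RA_g$ exists if and only if both of the following hold:
\begin{enumerate}
\item $f=\td\cdot g$ for a unit $\td\in\Q A_g$;
\item $A_g$ has a Lubin--Tate endomorphism at every prime $p<d$ that is not invertible in $R$.
\end{enumerate}
If \textup{(1)} holds and \textup{(2)} fails, then $RK_f$ and $RA_g$ are not isomorphic even as abstract rings.
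\end{theorem}

For $R=\Q$ condition (2) is empty, and the statement reduces to \cite[Theorem 1.1]{DGM}. Every integral Chern character has its own Hirzebruch--Riemann--Roch formula, see Remark~\ref{rem:hrr}.

Theorem~\ref{thm:main} lets us determine which primes have to be inverted in each dimension. Call a Riemann--Roch pair \emph{unimodular} if $f$ is integer-valued with top homogeneous part $g$, and $\deg_g$ gives a perfect $\Z$-valued pairing on $A_g$. The $K$-ring and Chow ring of a smooth projective toric variety form such a pair, see \cite[Example 3.1]{DGM}. Put $N_3=2$, and $N_d=(d-2)!$ for all other $d\geq2$.

\begin{theorem}\label{thm:denominators}
Let $d\geq2$ and let $R\subseteq\Q$ be a subring.
\begin{enumerate}
\item All standard graded Riemann--Roch pairs of dimension $d$ have an $R$-integral Chern character if and only if $(d-1)!\in R^\times$.
\item All unimodular ones have an $R$-integral Chern character if and only if $N_d\in R^\times$. This condition is already necessary for the toric variety $\PP(\cO\oplus\cO(N_d))$ over $\PP^{d-1}$.
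\end{enumerate}
\end{theorem}

The rings $A_g$ and $K_f$ belong to the additive and the multiplicative formal group law. For any formal group law $F$ over a torsion-free ring $S$, the operators $\exp_F(\partial_u)$ generate, modulo the annihilator of $g$, an $S$-algebra $A_g^F\subseteq S\otimes\Q A_g$. One might expect laws of higher height to bring new obstructions. They do not, even for the general Riemann--Roch pairs of \cite[\S4]{DGM}, which need not be generated in degree one.

\begin{theorem}\label{thm:fgl}
Let $R\subseteq\Q$ be a subring and let $(K_f,A_g)$ be a Riemann--Roch pair, not necessarily standard graded. The following are equivalent:
\begin{enumerate}
\item The pair has an $R$-integral Chern character.
\item For every formal group law $F$ over a torsion-free $R$-algebra $S$, some unipotent $S$-algebra automorphism of $S\otimes\Q A_g$ maps $A_g^F$ onto $S\otimes A_g$.
\end{enumerate}
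\end{theorem}

The algebraic result behind this is Theorem~\ref{thm:HS}. It needs no duality or finite generation and it allows torsion, so it also applies to varieties. Write $\LL$ for the Lazard ring and $\Omega^*(X)$ for algebraic cobordism. Gandhi and Partida \cite{GP} proved that $\Omega^*(X)\cong\LL\otimes A(X)$ for matroids and wonderful varieties. They noted that such an isomorphism implies $K(X)\cong A(X)$, and they asked for a systematic study of the varieties that have one. We prove the converse of their observation.

\begin{theorem}\label{thm:varieties}
Let $X$ be a smooth quasi-projective variety over a field of characteristic zero, and let $R\subseteq\Q$ be a subring. The following are equivalent:
\begin{enumerate}
\item There is a ring isomorphism $\zeta\colon RK(X)\to RA(X)$ with $\zeta([\cO_Z])\equiv[Z]$ modulo classes of higher codimension, for every subvariety $Z$.
\item There is an isomorphism of graded $\LL$-algebras $R\Omega^*(X)\cong\LL\otimes RA(X)$.
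\end{enumerate}
If $R=\Z$ and the group $A(X)$ is finitely generated, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $K(X)$ and $A(X)$ are isomorphic as abstract rings.
\end{enumerate}
\end{theorem}

The proofs borrow several known ideas. The induction in Proposition~\ref{prop:LT} is that of Lubin and Tate \cite[Lemma 1]{LT65}. The classical Hattori--Stong theorem \cite{Hat,Sto} is the additive counterpart of Theorem~\ref{thm:HS}. We combine the rigidity of formal groups of height one \cite{LT66} with an algebraic Birkhoff factorization of the kind used in \cite{CK}. The algebras $A_g^F$ are modelled on the formal group algebras of \cite{CPZ}, and for toric and flag varieties a related operator description is due to Petrov and Shulga, see \cite[\S1]{MS}. Proposition~\ref{prop:abstract} adapts to Witt vectors an argument of Bate, Martin, R\"ohrle and Tange \cite[Theorem 3.3]{BMRT}, whose theorem extends one of Kraft and Kuttler.

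Sections~\ref{sec:standard} and~\ref{sec:denominators} treat standard graded pairs and prove Theorems~\ref{thm:main} and~\ref{thm:denominators}. Section~\ref{sec:fgl} is independent of them and proves Theorem~\ref{thm:fgl}. The applications to varieties are in Section~\ref{sec:applications}.

\subsection*{Notation}
Rings are commutative, and formal group laws are commutative and one-dimensional. Tensor products without subscript are over $\Z$.
\begin{center}
\begin{tabular}{r|l}
$R$ & a subring of $\Q$\\
$RM$ & $R\otimes M$\\
$\Zp$ & the localization of $\Z$ at the prime $p$\\
$M^k,\ M^{\geq k},\ M^{>k}$ & the parts of a graded group $M$ in these degrees\\
$\sigma_k$ & the $k$-th elementary symmetric polynomial
\end{tabular}
\end{center}
For a ring $S$, an $S$-linear endomorphism $a$ of $S\otimes M$ is \emph{unipotent} if $(a-1)(M^k)\subseteq S\otimes M^{>k}$ for all $k$.

\section{Standard graded pairs over subrings of \texorpdfstring{$\Q$}{Q}}\label{sec:standard}

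In this section and the next, $g\neq0$ is homogeneous of degree $d$ on $\Lambda$. We write $A=A_g$ and $V=\Q A$. The ring $A$ is torsion-free and generated in degree one. Fix a basis $x_1,\dots,x_n$ of $A^1$, so that all relations among the $x_i$ have degree at least two.

Let $K\subseteq V$ be the subring generated by the $\exp(x)$ with $x\in A^1$. It is also generated by the nilpotent elements $\exp(x_i)-1$, and it is a full lattice in $V$. For a Riemann--Roch pair $(K_f,A_g)$, the Chern character identifies $K_f$ with $K$. So its $R$-integral Chern characters correspond to the unipotent ring automorphisms $\theta$ of $V$ with $\theta(RK)=RA$.

\subsection{Normalizing an isomorphism}

\begin{lemma}\label{lem:normalize}
\begin{enumerate}
\item An $R$-subalgebra of $RA$ that contains an element of $x_i+V^{\geq2}$ for each $i$ equals $RA$. In particular, $\Zp K=\Zp A$ for $p>d$.
\item If $RK\cong RA$ as rings, then $\theta(RK)=RA$ for a unipotent ring automorphism $\theta$ of $V$.
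\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subalgebra contains every monomial in the $x_i$ up to terms of higher degree. Now use descending induction on the degree.

(2) An isomorphism extends to a ring automorphism $\theta_0$ of $V$. It preserves the nilradical $V^{\geq1}$ and its powers $V^{\geq k}$, so it induces a graded automorphism $\gamma$ of $\gr V=V$. Both $RK\cap V^{\geq1}$ and $RA\cap V^{\geq1}$ have image $RA^1$ in $V^{\geq1}/V^{\geq2}$. Hence $\gamma(RA^1)=RA^1$, and so $\gamma(RA)=RA$. Take $\theta=\gamma^{-1}\theta_0$.
\end{proof}

\subsection{Lubin--Tate endomorphisms}

Let $\psi^p$ be the automorphism of $V$ that acts on $V^k$ as $p^k$.

\begin{proposition}\label{prop:LT}
The map $\theta\mapsto\theta\psi^p\theta^{-1}$ is a bijection from the set of unipotent ring automorphisms of $V$ with $\theta(\Zp K)=\Zp A$ to the set of Lubin--Tate endomorphisms of $A$ at $p$.
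\end{proposition}

\begin{proof}
We have $\psi^p(\exp x)=(\exp x)^p$ for $x\in A^1$. So $\psi^p$ preserves $\Zp K$ and induces the $p$-th power map on $K/pK$. If $\theta$ is unipotent and $\theta(\Zp K)=\Zp A$, it follows that $\theta\psi^p\theta^{-1}$ is a Lubin--Tate endomorphism.

Conversely, let $\varphi$ be a Lubin--Tate endomorphism, extended to $V$. It acts on $V^{\geq k}/V^{>k}$ as $p^k$, and these scalars are distinct. Hence for each $\alpha\in V^k$ there is a unique $\theta(\alpha)\in\alpha+V^{>k}$ with $\varphi(\theta(\alpha))=p^k\theta(\alpha)$. By uniqueness, $\theta$ is linear and multiplicative. So it is the only unipotent ring automorphism with $\varphi=\theta\psi^p\theta^{-1}$.

It remains to prove $\theta(\Zp K)=\Zp A$. Let $x\in A^1$ and $t=\theta(\exp x)$. Then
\[
t\equiv1+x \bmod V^{\geq2},\qquad \varphi(t)=t^p .
\]
We show by induction that the homogeneous components $t_k$ of $t$ lie in $\Zp A$. Let $k\geq2$ and suppose that $t'=t_0+\dots+t_{k-1}\in\Zp A$. The degree $k$ part of $\varphi(t)=t^p$ reads
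\[
(p-p^k)\,t_k=\bigl(\varphi(t')-(t')^p\bigr)_k .
\]
The right side lies in $p\Zp A$, and $1-p^{k-1}$ is a unit of $\Zp$. Thus $t_k\in\Zp A$. This proves $\theta(\Zp K)\subseteq\Zp A$, and Lemma~\ref{lem:normalize}(1) gives equality.
\end{proof}

\begin{lemma}\label{lem:large}
If $p\geq d$, then $x_i\mapsto px_i+x_i^p$ defines a Lubin--Tate endomorphism at $p$.
\end{lemma}

\begin{proof}
A homogeneous relation $r$ has degree $k\geq2$. The substitution sends it to $p^kr$ plus terms of degree at least $k+p-1>d$, which vanish in $A$. So the endomorphism is well defined. Modulo $p$ it agrees with the $p$-th power map on generators, hence everywhere.
\end{proof}

\subsection{Passing from one prime to all}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\zeta$ is an $R$-integral Chern character, then $\theta^{-1}\zeta$ gives an isomorphism $\Q K_f\to\Q A_g$ with $T^u\mapsto\exp(\partial_u)$. So (1) holds by \cite[Theorem 1.1]{DGM}. We assume (1) from now on and identify $K_f$ with $K$.

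Suppose $RK\cong RA$ as rings, and take $\theta$ from Lemma~\ref{lem:normalize}(2). If $p\notin R^\times$, then $R\subseteq\Zp$, so $\theta(\Zp K)=\Zp A$. Proposition~\ref{prop:LT} gives (2). This proves the necessity of (2) and the last assertion of the theorem.

Now assume (2). By Lemma~\ref{lem:large} and Proposition~\ref{prop:LT}, for each prime $p\leq d$ with $p\notin R^\times$ there is a unipotent $\theta_p$ with $\theta_p(\Zp K)=\Zp A$. Let $\mathfrak g$ be the lattice of derivations $D$ of $A$ with $D(A^k)\subseteq A^{>k}$ for all $k$. The exponential is a polynomial bijection from $\Q\mathfrak g$ to the unipotent ring automorphisms of $V$. The condition
\begin{equation}\label{eq:local}
\exp(D)(\Zp K)=\Zp A
\end{equation}
on $D\in\Q\mathfrak g$ is $p$-adically open, and it holds for $D=\log\theta_p$. Since $\Z[1/d!]$ is dense in $\prod_{p\leq d}\Q_p$, a single $D\in\Z[1/d!]\otimes\mathfrak g$ satisfies \eqref{eq:local} for all $p\leq d$ with $p\notin R^\times$. It also satisfies \eqref{eq:local} for $p>d$, because then $\exp(\pm D)$ preserve $\Zp A=\Zp K$. Intersecting in $V$ over the primes $p\notin R^\times$ gives $\exp(D)(RK)=RA$.
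\end{proof}

\begin{remark}\label{rem:hrr}
Let $\zeta$ be an $R$-integral Chern character. The functionals $\chi_f\zeta^{-1}$ and $\deg_g$ both give non-degenerate pairings on $V$. So, as in \cite[\S2.3]{DGM}, there is a unique unit $\td_\zeta\in V$ with
\[
\chi_f(\xi)=\deg_g(\td_\zeta\cdot\zeta(\xi))\qquad\text{for all }\xi\in RK_f .
\]
For a unimodular pair, $\td_\zeta$ lies in $RA$ because the pairing is perfect. Its constant term is $1$, because $\theta$ is the identity on $V^d$. Hence $\td_\zeta\in(RA)^\times$, and the whole formula is defined over $R$.
\end{remark}

\section{Optimal denominators}\label{sec:denominators}

\subsection{Arbitrary pairs}

\begin{proof}[Proof of Theorem~\ref{thm:denominators}(1)]
If $(d-1)!\in R^\times$, then condition (2) of Theorem~\ref{thm:main} is empty.

For the converse, let $\omega$ be a primitive $d$-th root of unity. Choose an additive map $\pi\colon\Z[\omega]\to\Z$ with $\pi(1)=1$. On $\Lambda=\Z^d$ put
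\[
f=g=\frac1{d!}\,\pi\bigl((\omega t_1+\omega^2t_2+\dots+\omega^dt_d)^d\bigr).
\]
For a homogeneous integer polynomial $q$ of degree $k\leq d$ we have
\[
q(\partial_1,\dots,\partial_d)\cdot g=\frac1{(d-k)!}\,\pi\bigl(q(\omega,\dots,\omega^d)\,(\omega t_1+\dots+\omega^dt_d)^{d-k}\bigr).
\]
Thus $\deg_g$ maps $A^d$ isomorphically onto $\Z$. The power sum $\sum_i\partial_i^k$ vanishes in $A$ for $0<k<d$, and $\deg_g(\sum_i\partial_i^d)=d$. So the element
\[
\xi=\sum_{i=1}^d(\exp(\partial_i)-1)\in K
\]
lies in $V^d$, and $(d-1)!\,\xi$ generates $A^d$.

The $d$-th power of the ideal $K\cap V^{\geq1}$ is $A^d$, which is therefore contained in $(d-1)!\,K$. Let $p<d$ be a prime. Then the $d$-th power of the maximal ideal of $K/pK$ is zero, whereas that of $A/pA$ is not. If $p\notin R^\times$, then $RK/pRK=K/pK$ and $RA/pRA=A/pA$, so $RK\not\cong RA$.
\end{proof}

\begin{remark}
Over $\Z[1/(d-1)!]$ there is an explicit choice of $\zeta$. For $d\geq2$, the substitution $x_i\mapsto x_i-x_i^d/d!$ respects all relations, so it defines a unipotent automorphism $\theta$ of $V$. It satisfies
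\[
\theta(\exp x_i)=1+x_i+\dots+\frac{x_i^{d-1}}{(d-1)!}.
\]
By Lemma~\ref{lem:normalize}(1), $\theta\circ\ch$ is a $\Z[1/(d-1)!]$-integral Chern character.
\end{remark}

\subsection{Unimodular pairs}

A perfect pairing removes the obstruction at one more prime.

\begin{proposition}\label{prop:unimodular}
Let $p$ be an odd prime and $(K_f,A_g)$ a unimodular pair of dimension $d=p+1$. Then $A_g$ has a Lubin--Tate endomorphism at $p$.
\end{proposition}

\begin{proof}
Write $\td=1+\td_1+\dots+\td_d$. For a monomial $\alpha=x_{i_1}\cdots x_{i_m}$, put $\Delta_\alpha=\prod_{s}(\exp(x_{i_s})-1)\in K$. Since $f$ is integer-valued,
\begin{equation}\label{eq:integrality}
\deg_g(\td\cdot\Delta_\alpha)\in\Z .
\end{equation}
The lowest component of $\Delta_\alpha$ is $\alpha$, and its components of degree at most $m+p-2$ lie in $\Zp A$. Taking $m=d-k$ in \eqref{eq:integrality}, induction on $k$ shows that $\deg_g(\td_k\cdot A^{d-k})\subseteq\Zp$ for $k\leq p-2$.

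Put $n_{ij}=\deg_g(x_i^px_j)$ and $\tau=-p!\,\td_{p-1}$. For $\alpha=x_ix_j$, all terms in \eqref{eq:integrality} are now known to lie in $\Zp$, except for $\deg_g(\td_{p-1}x_ix_j)$ and $(n_{ij}+n_{ji})/p!$. Therefore
\[
\deg_g(\tau x_ix_j)\equiv n_{ij}+n_{ji}\bmod p\Zp .
\]
As $p$ is odd, the number $m_{ij}=\frac12\bigl(n_{ij}-n_{ji}+\deg_g(\tau x_ix_j)\bigr)$ lies in $\Zp$ and is congruent to $n_{ij}$ modulo $p$. The pairing $A^p\times A^1\to\Z$ is perfect. So there are $v_i\in\Zp A^p$ with $\deg_g(v_ix_j)=m_{ij}$, and they satisfy $v_i\equiv x_i^p\bmod p$.

It suffices to check that $x_i\mapsto px_i+v_i$ respects the relations of $A$. For relations of degree at least three this holds for degree reasons, as in Lemma~\ref{lem:large}. Since $2p>d$, a quadratic relation $r=\sum c_{ij}x_ix_j$ is sent to $p\sum c_{ij}(v_ix_j+x_iv_j)\in\Zp A^d$. The value of $\deg_g$ on this element is $p\deg_g(\tau r)=0$, so the element is zero.
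\end{proof}

For $N\geq1$, let $X_{d,N}$ be the projective bundle $\PP(\cO\oplus\cO(N))$ over $\PP^{d-1}$. It is a smooth projective toric variety of dimension $d$, with Chow ring
\[
A(X_{d,N})=\Z[x,y]/(y^d,\;x(x+Ny)).
\]

\begin{proposition}\label{prop:toric}
For $d\geq4$, the ring $A(X_{d,N})$ has a Lubin--Tate endomorphism at $p$ if and only if $p\nmid N$ or $p\geq d-1$. The ring $A(X_{3,2})$ has none at $2$.
\end{proposition}

\begin{proof}
Let $d\geq4$ and put $x'=x+Ny$. If $p\geq d-1$, apply Lemma~\ref{lem:large} or Proposition~\ref{prop:unimodular}. If $p\nmid N$, then $x$ and $x'$ generate over $\Zp$. The substitution $x\mapsto px+x^p$, $x'\mapsto px'+(x')^p$ respects $xx'=0$, and it respects $y^d=0$ for degree reasons.

Now let $p\mid N$, and let $\varphi$ be a Lubin--Tate endomorphism at $p$. As $x^p=(-Ny)^{p-1}x$ is divisible by $p$, we can write $\varphi(x)=p(r+xs)$ with $r,s\in\Zp[y]/(y^d)$. Let $\pi_0$ and $\pi_1$ be the homomorphisms to $\Zp[y]/(y^d)$ given by $x\mapsto0$ and $x\mapsto-Ny$. Both $\pi_0\varphi(x')$ and $\pi_1\varphi(x)$ have a non-zero linear term, and $\varphi(x)\varphi(x')=0$. Hence $\pi_0\varphi(x)=pr$ and $\pi_1\varphi(x')$ are multiples of $y^{d-1}$. In $\Zp[y]/(y^{d-1})$ we obtain
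\[
N\,\pi_1\varphi(y)=-\pi_1\varphi(x)=pNys .
\]
So $\pi_1\varphi(y)$ is divisible by $p$ in this ring. It is also congruent to $y^p$ modulo $p$, which forces $p\geq d-1$.

Finally let $d=3$ and $N=p=2$. Modulo degree three, a Lubin--Tate endomorphism has the form
\[
\varphi(x)=2(x+ry^2+sxy),\qquad\varphi(y)=2y+r'y^2+s'xy,
\]
with $r,s,r',s'\in\Z_{(2)}$ and $r'$ a unit. Then $\varphi(x)\varphi(x+2y)=4(r'+2r-2s-2s')\,xy^2\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denominators}(2)]
For $d\leq3$ we have $N_d=(d-1)!$. For $d\geq4$, a prime $p<d$ that does not divide $N_d$ is odd and equals $d-1$. So sufficiency follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:unimodular}. By Proposition~\ref{prop:toric}, $A(X_{d,N_d})$ has no Lubin--Tate endomorphism at any prime dividing $N_d$. This gives necessity.
\end{proof}

\section{Arbitrary formal group laws}\label{sec:fgl}

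The Lazard ring is a graded polynomial ring $\LL=\Z[\ell_1,\ell_2,\dots]$ with $\deg\ell_i=-i$. Let $\LL_+$ be the ideal generated by the $\ell_i$. Put
\[
B=\Z[\beta^{\pm1},b_1,b_2,\dots],\qquad b(t)=t+b_1t^2+b_2t^3+\cdots,\qquad F_\beta(x,y)=x+y-\beta xy .
\]
Let $h\colon\LL\to B$ classify the law $b\bigl(F_\beta(b^{-1}(x),b^{-1}(y))\bigr)$. By homogeneity, $h(\ell_i)\in\Z[\beta,b_1,\dots,b_i]$.

Over $B$ the universal law is isomorphic to the multiplicative one. So an integral Chern character gives the isomorphism we want over $B$, and we have to bring it down to $\LL$. We first move it to a power series completion of $\LL$, and then cut the power series down to polynomials.

\subsection{The Lazard ring near the multiplicative law}

\begin{lemma}\label{lem:chart}
For each $m$ there are integers $c_1,\dots,c_m$ and a ring homomorphism $s\colon B\to\Z[[w_1,\dots,w_m]]$ with
\[
s(h(\ell_i))=c_i+w_i\qquad\text{for }i\leq m .
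\]
Consequently, $h\otimes1\colon\LL\otimes M\to B\otimes M$ is injective for every abelian group $M$.
\end{lemma}

\begin{proof}
Let $o$ be the point $\beta=1$, $b_1=b_2=\dots=0$, and let $c_i$ be the value of $h(\ell_i)$ at $o$. Consider the polynomial map $\Phi=(h(\ell_1),\dots,h(\ell_m))$ in the variables $\beta,b_1,\dots,b_m$. We claim that its differential $\Z^{m+1}\to\Z^m$ at $o$ is surjective. It suffices to check this modulo each prime $p$.

Let $a_1,\dots,a_m\in\F_p$, and put $a_i=0$ for $i>m$. The assignment $\ell_i\mapsto c_i+a_i\varepsilon$ defines a deformation $F'$ of $F_1$ over $\F_p[\varepsilon]/(\varepsilon^2)$. By \cite[Theorem 3.1]{LT66}, every deformation of a law of height one is trivial. That is, $F'(x,y)=\phi(F_1(\phi^{-1}(x),\phi^{-1}(y)))$ for a series $\phi(t)\equiv t\bmod\varepsilon$ without constant term. We can write $\phi(t)=b(t/\beta)$ for values $\beta\equiv1$ and $b_i\equiv0\bmod\varepsilon$. These values form a tangent vector at $o$ whose image under $\Phi$ is $(a_1,\dots,a_m)$. This proves the claim.

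Let $Q$ be an integer right inverse of the differential. The polynomial map $z\mapsto\Phi(o+Qz)-c$ has no constant term, and its linear part is the identity. So it has a formal inverse $z(w)$ over $\Z$. Let $s$ send $(\beta,b_1,\dots,b_m)$ to $o+Qz(w)$ and the other $b_i$ to $0$. This is allowed because $s(\beta)$ has constant term $1$.

For the last assertion, let $\LL'\subseteq\LL$ be the group of polynomials of ordinary degree at most $m$ in $\ell_1,\dots,\ell_m$. The map $sh$ sends $\LL'$ isomorphically onto a direct summand of $\Z[[w_1,\dots,w_m]]$. Every element of $\LL\otimes M$ comes from $\LL'\otimes M$ for some $m$.
\end{proof}

The injectivity statement is a form of the Hattori--Stong theorem.

\subsection{A factorization lemma}

Let $S=\Z[[w_1,\dots,w_m]]$, where $w_i$ has weight $i$. Then $S=S_{\leq k}\oplus S_{>k}$, where the summands consist of the series whose terms all have weight at most $k$, respectively greater than $k$.

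Let $M$ and $N$ be graded abelian groups with finitely many non-zero components. We consider $S$-linear maps
\[
a=a_0+a_1+\cdots\colon S\otimes M\to S\otimes N,
\]
where $a_k$ raises the degree by $k$ and $a_0(M)\subseteq N$. Call $a$ \emph{low} if $a_k(M)\subseteq S_{\leq k}\otimes N$ for all $k\geq1$. Call it \emph{high} if $a_k(M)\subseteq S_{>k}\otimes N$ for all $k\geq1$. Each class is closed under composition, under tensor products over $S$, and under inverting unipotent maps. A map that is both low and high equals $a_0$.

\begin{lemma}\label{lem:birkhoff}
\begin{enumerate}
\item Every unipotent map is a product of a low and a high unipotent map, in either prescribed order.
\item Let $n$ be low, and suppose that $n=a\,n_0\,c$ with $a$ and $c$ unipotent. Factor $a=a'a''$ and $c=c''c'$ as in \textup{(1)}, with $a',c'$ low and $a'',c''$ high. Then $n=a'\,n_0\,c'$.
\end{enumerate}
\end{lemma}

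\begin{proof}
(1) The equation $a=a'a''$ says that $a'_k+a''_k=a_k-\sum_{0<i<k}a'_ia''_{k-i}$ for $k\geq1$. It is solved recursively using $S=S_{\leq k}\oplus S_{>k}$. The other order is handled in the same way.

(2) The map $(a')^{-1}n(c')^{-1}=a''n_0c''$ is both low and high, so it equals $n_0$.
\end{proof}

A low map $a$ has a \emph{symbol} $\hat a\colon\LL\otimes M\to\LL\otimes N$. It is obtained by keeping the terms of weight exactly $k$ in each $a_k$ and replacing $w_i$ by $\ell_i$. The symbol preserves the total degree. Taking symbols commutes with composition and with tensor products.

\subsection{A multiplicative Hattori--Stong theorem}

\begin{theorem}\label{thm:HS}
Let $H$ be a graded $\LL$-algebra with $H^{>d}=0$, such that $A=H/\LL_+H$ vanishes in negative degrees. Write $\bar\alpha\in A$ for the class of $\alpha\in H$, and let $\LL$ act on $B$ through $h$. Suppose that there is an $\LL$-algebra homomorphism $\kappa\colon H\to B\otimes A$ with
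\[
\kappa(\alpha)\equiv1\otimes\bar\alpha \bmod B\otimes A^{>k}\qquad\text{for all $k$ and all }\alpha\in H^k .
\]
Then there is an isomorphism of graded $\LL$-algebras $H\cong\LL\otimes A$ that is the identity modulo $\LL_+$.
\end{theorem}

\begin{proof}
\emph{A presentation of $H$.} Choose homogeneous ring generators of $A$, possibly infinitely many. Let $P$ be the graded polynomial ring over $\Z$ on these generators, modulo all elements of degree greater than $d$. Let $\rho\colon P\to A$ be the projection and $\iota\colon I\hookrightarrow P$ its kernel. Lifting the generators to homogeneous elements of $H$ gives a graded homomorphism $\eta\colon\LL\otimes P\to H$. It is surjective, by descending induction on the degree. Put $J=\ker\eta$.

The group $I$ is free, being a subgroup of $P$. For each element $r$ of a homogeneous basis of $I$ we have $\eta(r)\in\LL_+H$. So we can choose $j(r)\in J$, of the same total degree as $r$, with $j(r)\equiv r\bmod\LL_+$. This defines a graded $\LL$-linear map
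\[
j=\iota+j_1+\dots+j_d\colon\LL\otimes I\to\LL\otimes P
\]
with image in $J$. Here $j_k$ raises the degree in $P$ by $k$ and has coefficients in $\LL^{-k}$.

\emph{Trivialization over $B$.} For each generator $z$ of $P$, the element $\kappa\eta(z)$ is $\rho(z)$ plus terms of higher degree. Lift it to $z$ plus terms of higher degree in $B\otimes P$. These lifts define a unipotent $B$-algebra automorphism of $B\otimes P$, whose inverse we call $u$. Then $\rho u^{-1}(h(y))=\kappa\eta(y)$ for all $y\in\LL\otimes P$. Hence
\begin{equation}\label{eq:J}
h(J)\subseteq u(B\otimes I).
\end{equation}
In particular $u^{-1}j$ maps $B\otimes I$ to itself. So over $B$ we have
\begin{equation}\label{eq:j}
j=u\,\iota\,v
\end{equation}
for a unipotent linear automorphism $v$ of $B\otimes I$.

\emph{Trivialization over $\LL$.} Apply the homomorphism $s\colon B\to S$ of Lemma~\ref{lem:chart} with $m=d$. Since $sh(\ell_i)=c_i+w_i$, the map $j$ becomes low, and its symbol is the original $j$. Over $S$, factor $u=u'u''$ and $v=v''v'$ with $u',v'$ low and $u'',v''$ high. Lemma~\ref{lem:birkhoff}(2) and \eqref{eq:j} give $j=u'\iota v'$.

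Let $\mu\colon P\otimes P\to P$ be the multiplication. As $u$ is a ring automorphism, $\mu=u\,\mu\,(u^{-1}\otimes u^{-1})$. The same lemma gives $\mu=u'\mu\,((u')^{-1}\otimes(u')^{-1})$, so $u'$ is a ring automorphism too. Its symbol $U$ is therefore a graded $\LL$-algebra automorphism of $\LL\otimes P$, equal to the identity modulo $\LL_+$. Taking symbols in $j=u'\iota v'$, and noting that the symbol of $v'$ is invertible, we find
\[
U(\LL\otimes I)=j(\LL\otimes I)\subseteq J .
\]

\emph{The inclusion is an equality.} Extending scalars to $B$ and using \eqref{eq:j} gives
\[
U(B\otimes I)=j(B\otimes I)=u(B\otimes I).
\]
Let $y\in J$. By \eqref{eq:J}, the element $\rho U^{-1}(y)\in\LL\otimes A$ maps to zero in $B\otimes A$. It is thus zero, by Lemma~\ref{lem:chart}. Hence $J=U(\LL\otimes I)$, and $\eta U$ induces the required isomorphism $\LL\otimes A\to H$.
\end{proof}

\subsection{General Riemann--Roch pairs}

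We recall what we need from \cite[\S4.1]{DGM}. A general Riemann--Roch pair is built on symbols $E_1,\dots,E_n$ of ranks $r_1,\dots,r_n$. The ring $A_g$ is a graded quotient of $\Z[c_k(E_i):1\leq k\leq r_i]$, free of finite rank as a group. Write $c_k(E_i)=\sigma_k(\mathbf z_i)$ for a tuple $\mathbf z_i$ of $r_i$ formal roots. The Chern character identifies $K_f$ with the subring $K\subseteq\Q A_g$ generated by the $\sigma_k(\exp\mathbf z_i)$, where a series is applied to a tuple entry by entry. The standard graded case is the one where all $r_i=1$.

As before, an $R$-integral Chern character is a map $\theta\circ\ch$, where $\theta$ is a unipotent ring automorphism of $\Q A_g$ with $\theta(RK)=RA_g$.

\begin{definition}
Let $F$ be a formal group law over a torsion-free ring $S$, with exponential $\exp_F\in(\Q S)[[t]]$. We let $A_g^F\subseteq S\otimes\Q A_g$ be the $S$-subalgebra generated by the elements $\sigma_k(\exp_F\mathbf z_i)$.
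\end{definition}

A homomorphism of coefficient rings sends these generators to the corresponding generators. Strictly isomorphic laws give the same subalgebra, by the fundamental theorem on symmetric functions. The law $x+y+xy$ over $\Z$ has exponential $e^t-1$ and gives $K$. So the strictly isomorphic law $F_1$ also gives $K$. Let $\delta$ be multiplication by $\beta^k$ on $\Q A_g^k$. Since $\exp_{F_\beta}(t)=\beta^{-1}\exp_{F_1}(\beta t)$, the law over $RB$ classified by $h$ gives the subalgebra
\begin{equation}\label{eq:overB}
\delta(RB\otimes K)\subseteq B\otimes\Q A_g .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fgl}]
For (2)$\Rightarrow$(1), take $S=R$ and $F=F_1$.

Assume (1), and let $\theta(RK)=RA_g$. Let $H\subseteq\LL\otimes\Q A_g$ be the algebra $A_g^F$ for the universal law over $R\LL$. It is graded, because its generators are homogeneous. Reduction modulo $\LL_+$ gives a surjection $H\to RA_g$, which we write $\alpha\mapsto\bar\alpha$. Define
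\[
\kappa=\delta\theta\delta^{-1}\circ(h\otimes1)\colon\LL\otimes\Q A_g\to B\otimes\Q A_g .
\]
By \eqref{eq:overB} we have $\kappa(H)\subseteq RB\otimes A_g$. As $\delta\theta\delta^{-1}$ is unipotent, $\kappa(\alpha)\equiv\bar\alpha$ modulo $RB\otimes A_g^{>k}$ for $\alpha\in H^k$.

To apply Theorem~\ref{thm:HS} we must check that $H/\LL_+H=RA_g$. Lift a homogeneous basis of $RA_g$ to homogeneous elements $\alpha_i\in H$. By triangularity, the $\alpha_i$ form a $\Q\LL$-basis of $\LL\otimes\Q A_g$, and the $\kappa(\alpha_i)$ form an $RB$-basis of $RB\otimes A_g$. So if $\sum\lambda_i\alpha_i\in H$ with $\lambda_i\in\Q\LL$, then $h(\lambda_i)\in RB$. Lemma~\ref{lem:chart} with $M=\Q/R$ gives $\lambda_i\in R\LL$. Thus $H$ is free over $R\LL$ on the $\alpha_i$, which proves the equality.

Theorem~\ref{thm:HS} now gives a graded isomorphism $H\to R\LL\otimes A_g$ that is the identity modulo $\LL_+$. It extends to a unipotent automorphism of $\LL\otimes\Q A_g$. Specializing along the map $R\LL\to S$ that classifies $F$ proves (2).
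\end{proof}

\section{Applications to smooth varieties}\label{sec:applications}

\subsection{Algebraic cobordism}

Let $X$ be a smooth quasi-projective variety of dimension $d$ in characteristic zero. We use the following results of Levine and Morel \cite[Lemma 2.5.11, Theorem 4.5.1, Corollary 4.2.12, Example 4.1.25]{LM}.
\begin{enumerate}
\item[(a)] $\Omega^*(X)$ is a graded $\LL$-algebra. The group $\Omega^k(X)$ is generated by the classes $[\pi]$ of projective morphisms $\pi\colon Y\to X$ with $Y$ smooth and irreducible of dimension $d-k$.
\item[(b)] The map $[\pi]\mapsto\pi_*[Y]$ induces a ring isomorphism $\Omega^*(X)/\LL_+\Omega^*(X)\cong A(X)$.
\item[(c)] The map $[\pi]\mapsto\beta^{-k}\pi_*[\cO_Y]$ induces a ring isomorphism $\Omega^*(X)\otimes_\LL\Z[\beta^{\pm1}]\cong K(X)[\beta^{\pm1}]$, where $\LL\to\Z[\beta^{\pm1}]$ classifies $F_\beta$.
\item[(d)] The total Landweber--Novikov operation is a ring homomorphism $\Omega^*(X)\to\Omega^*(X)[b_1,b_2,\dots]$. It sends $\alpha\in\Omega^k(X)$ to $\alpha$ plus a polynomial with coefficients in $\Omega^{>k}(X)$. On $\LL$ it classifies the law $b(F(b^{-1}(x),b^{-1}(y)))$, where $F$ is the universal law.
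\end{enumerate}

\begin{proof}[Proof of \textup{(1)}$\Leftrightarrow$\textup{(2)} in Theorem~\ref{thm:varieties}]
Assume (1), and let $\delta$ be multiplication by $\beta^k$ on $A^k(X)$. Compose the operation (d), the map (c), and $\delta\circ\zeta$. This gives an $\LL$-algebra homomorphism
\[
\kappa\colon R\Omega^*(X)\to B\otimes RA(X).
\]
Let $[\pi]\in\Omega^k(X)$ be as in (a), let $Z=\pi(Y)$, and write $\pi_*[Y]=e[Z]$. Then $\pi_*[\cO_Y]\equiv e[\cO_Z]$ modulo structure sheaves of subvarieties of codimension greater than $k$. So $\beta^{-k}\delta\zeta(\pi_*[\cO_Y])$ equals $\pi_*[Y]$ modulo codimension greater than $k$. Together with (b) and (d), this verifies the hypothesis of Theorem~\ref{thm:HS}, and (2) follows.

Assume (2). After composing with a graded automorphism of $RA(X)$, we may suppose that the isomorphism is the identity modulo $\LL_+$. Specializing to $F_1$ gives a ring isomorphism $\zeta\colon RK(X)\to RA(X)$ by (c). If $\pi\colon Y\to Z$ is a projective resolution of a subvariety, then $\zeta(\pi_*[\cO_Y])\equiv[Z]$ modulo higher codimension. Descending induction on the codimension of $Z$ gives the same for $\zeta([\cO_Z])$.
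\end{proof}

\subsection{Abstract isomorphisms}

When the Chow ring is not generated by divisors, the next statement takes the place of Lemma~\ref{lem:normalize}(2).

\begin{proposition}\label{prop:abstract}
Let $A$ be a finitely generated graded abelian group. Let $\mu=\mu_0+\mu_1+\cdots$ be a bilinear product on $A$, where $\mu_i$ raises the degree by $i$. If $(A,\mu)\cong(A,\mu_0)$, then there is a unipotent isomorphism between them.
\end{proposition}

\begin{proof}
We first work modulo a prime power $p^N$. Write $A/p^NA=E/E'$, where $E$ is a free $\Z/p^N$-module with a finite homogeneous basis $e_l$, and $E'$ is generated by elements $p^{n_l}e_l$. Let $W$ be the ring of Witt vectors of length $N$ over $\overline{\F}_p$. Let $G$ be the stabilizer of $W\otimes E'$ in $\mathrm{GL}(W\otimes E)$. In Witt coordinates, $G$ is a linear algebraic group defined over $\F_p$. It acts algebraically on the variety of $W$-bilinear products on $W\otimes A$, which are described by their structure constants in the rings $W/p^{n_l}W$. By hypothesis $\mu\in G\mu_0$.

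Let $\lambda(t)\in G$ act in degree $i$ by $[t]^i$, where $[t]$ is the Teichm\"uller lift. Then $\lambda(t)\mu=\sum_i[t]^i\mu_i$, which tends to $\mu_0$ as $t\to0$. Let $G^+\subseteq G$ consist of the maps that are unipotent in our sense, and let $G^-\subseteq G$ consist of the maps with no degree-raising component. These are the subgroups $U_G(\lambda)$ and $P_G(-\lambda)$ of \cite[Proposition 2.1.8]{CGP}, so $G^+G^-$ is open in $G$. The orbit map $G\to G\mu_0$ is open. Hence $G^+G^-\mu_0$ is a $\lambda$-stable open neighbourhood of $\mu_0$ in the orbit, and it must contain $\mu$.

Write $\mu=ac\mu_0$ with $a\in G^+$ and $c\in G^-$. The product $a^{-1}\mu$ is $\mu_0$ plus degree-raising terms, while $c\mu_0$ has no such terms. Thus $\mu=a\mu_0$. The stabilizer of $\mu_0$ in $G^+$ is connected, because conjugation by $\lambda(t)$ contracts it to the identity. By Lang's theorem we may therefore take $a\in G^+(\F_p)$. So a unipotent automorphism of $A/p^NA$ carries $\mu_0$ to $\mu$.

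By compactness, a unipotent automorphism of $\widehat\Z\otimes A$ carries $\mu_0$ to $\mu$. It can be approximated by elements of the group $\Gamma$ of unipotent automorphisms of $A$. Put $M=\Hom(A\otimes A,A)$. Then $\mu\in\Gamma\mu_0+nM$ for every $n\geq1$. So $\mu$ and $\mu_0$ are conjugate in every finite quotient of $M\rtimes\Gamma$. This group is finitely generated and nilpotent. By Blackburn's theorem \cite{Bla}, two elements of such a group that are conjugate in all finite quotients are conjugate. Hence $\mu\in\Gamma\mu_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:varieties}]
It remains to show (3)$\Rightarrow$(1). Write $K=K(X)$ and $A=A(X)$. The filtration $F^kK$ by codimension of support is multiplicative, and $[Z]\mapsto[\cO_Z]$ is a surjective ring homomorphism $A\to\gr K$ \cite[Example 15.1.5]{Ful}. For every $n\geq1$ we have
\[
|K/nK|\leq|\gr K/n\gr K|\leq|A/nA| ,
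\]
and (3) forces both to be equalities. By the second, the kernel of $A\to\gr K$ lies in $\bigcap_nnA=0$. By the first, each inclusion $F^{k+1}K\subseteq F^kK$ stays injective modulo every $n$. It therefore splits, as the groups are finitely generated. Choosing splittings identifies $K$ with $(A,\mu_0+\mu_1+\cdots)$, where $\mu_0$ is the intersection product. Proposition~\ref{prop:abstract} now gives (1).
\end{proof}

\subsection{Toric varieties}

For toric varieties our results combine into a criterion that involves only the Chow ring.

\begin{corollary}
Let $X$ be a smooth projective toric variety of dimension $d\geq4$ in characteristic zero, and let $R\subseteq\Q$ be a subring. The following are equivalent:
\begin{enumerate}
\item $RK(X)\cong RA(X)$ as rings;
\item $R\Omega^*(X)\cong\LL\otimes RA(X)$ as graded $\LL$-algebras;
\item $A(X)$ has a Lubin--Tate endomorphism at every prime $p\leq d-2$ not invertible in $R$.
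\end{enumerate}
For $X=X_{d,N}$ and $R=\Z$, they hold if and only if $N$ is coprime to $(d-2)!$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:unimodular}, each of (1) and (3) is equivalent to the existence of an $R$-integral Chern character. Since $\ch([\cO_Z])\equiv[Z]$ modulo higher codimension, such a map satisfies condition (1) of Theorem~\ref{thm:varieties}. That theorem then gives (2), and it also shows that (2) implies (1). The last claim follows from Proposition~\ref{prop:toric}.
\end{proof}

\begin{thebibliography}{BMRT13}

\bibitem[BMRT13]{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. 365 (2013); arXiv:0904.4853.

\bibitem[BEST23]{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023), 951--1039.

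\bibitem[Bla65]{Bla} N.~Blackburn, \emph{Conjugacy in nilpotent groups}, Proc. Amer. Math. Soc. 16 (1965), 143--148.

\bibitem[CPZ13]{CPZ} B.~Calm\`es, V.~Petrov and K.~Zainoulline, \emph{Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013); arXiv:0905.1341.

\bibitem[CK00]{CK} A.~Connes and D.~Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. 210 (2000), 249--273.

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DGM26]{DGM} M.~Dupraz, A.~Gross and L.~Monin, \emph{A Riemann-Roch theorem for Frobenius quotients}, arXiv:2607.26176.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GP26]{GP} R.~Gandhi and E.~Partida, \emph{Algebraic cobordism rings of wonderful varieties and matroids}, arXiv:2606.12645.

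\bibitem[Hat66]{Hat} A.~Hattori, \emph{Integral characteristic numbers for weakly almost complex manifolds}, Topology 5 (1966), 259--280.

\bibitem[LLPP24]{LLPP} M.~Larson, S.~Li, S.~Payne and N.~Proudfoot, \emph{$K$-rings of wonderful varieties and matroids}, Adv. Math. 441 (2024), 109554.

\bibitem[LM07]{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[LT65]{LT65} J.~Lubin and J.~Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. 81 (1965), 380--387.

\bibitem[LT66]{LT66} J.~Lubin and J.~Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France 94 (1966), 49--59.

\bibitem[MS26]{MS} L.~Monin and E.~Smirnov, \emph{Polyhedral models for $K$-theory of toric and flag varieties}, arXiv:2606.07142.

\bibitem[Sto65]{Sto} R.~E.~Stong, \emph{Relations among characteristic numbers I}, Topology 4 (1965), 267--281.

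\end{thebibliography}

\end{document}
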